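# Quantum tori with graded involution: classification by one elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Yoshii's classification of quantum tori with graded involution. The normal form comes from one induction on the generators: find a symmetric generator and split it off. The process stops with zero, one or two skew generators left, and these are the three cases of the theorem. A four-row table proves uniqueness. It also classifies the underlying algebras and the associated semilattices.

## 1. The theorem

As in [Y], $F$ is a field of characteristic different from $2$. Algebra isomorphisms and involutions are $F$-linear. Put $\Lambda=\mathbb Z^n$.

Let $\varepsilon=(\varepsilon_{ij})$ be a symmetric $n\times n$ matrix with entries $\pm1$ and diagonal entries $1$. The *elementary quantum torus* $F_\varepsilon$ is generated by $t_1^{\pm1},\dots,t_n^{\pm1}$, subject to $t_jt_i=\varepsilon_{ij}t_it_j$. It has the basis $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$, $\alpha\in\Lambda$. A *monomial* of degree $\alpha$ is a nonzero scalar multiple of $t^\alpha$. Any two monomials commute or anticommute.

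An involution $\tau$ is *graded* if it preserves every line $Ft^\alpha$. Each monomial $x$ is then *symmetric* ($\tau x=x$) or *skew* ($\tau x=-x$). Every choice of signs $\tau(t_i)=\pm t_i$ defines a unique graded involution. The *main involution* $*$ fixes all the $t_i$.

No other quantum torus has a graded involution. Indeed, $\tau(t_it_j)$ must equal both $\pm t_it_j$ and $\pm t_jt_i$.

Let $m_d$ be the $d\times d$ matrix with $1$ on the diagonal and $-1$ elsewhere. Write $\varepsilon\times\eta$ for the matrix with diagonal blocks $\varepsilon,\eta$ and all other entries $1$. Let $h_{l,n}$ be the $\times$-product of $l$ copies of $m_2$ followed by $n-2l$ copies of $m_1$. Define
$$N(l,k)=(F_{h_{l,n}},\tau_k),\qquad 0\le 2l\le n,\quad k\in\{0,1,2\},$$
where

- $\tau_0=*$;
- $\tau_1$ negates only the generator $t_{2l+1}$, and requires $2l<n$;
- $\tau_2$ negates only the generators $t_{2l-1}$ and $t_{2l}$, and requires $l\ge1$.

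As in [Y], "graded isomorphic" allows the degrees of the generators of the model to be any basis of $\Lambda$.

**Theorem** ([Y, Theorem 2.7]).

**(a)** *Every elementary quantum torus with graded involution $(F_\varepsilon,\tau)$ is graded isomorphic to some $N(l,k)$.*

**(b)** *The $N(l,k)$ are pairwise non-isomorphic as algebras with involution, even when gradings are ignored.*

**(c)** *$N(l,k)$ is isomorphic to some $(F_\eta,*)$ if and only if $l\ge k$. For $l\ge k\ge1$, it is graded isomorphic to $(F_{h_{l-k,\,n-k-2}\times m_{k+2}},*)$.*

*In particular, exactly one of the following holds: $(F_\varepsilon,\tau)$ is graded isomorphic to $N(0,1)$, to $N(1,2)$, or to a torus with its main involution.*

Part (c) contains assertions (i)–(iv) of Yoshii's statement.

## 2. Earlier proofs and what is new

Yoshii first classifies the algebras $F_\varepsilon$. He then reduces the involution using four explicit isomorphisms, of ranks $2,2,3,4$. He separates the resulting cases by their centres and a binomial count.

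The simplest earlier proof I know goes through quadratic forms over $\mathbb F_2$. It is due to Allison, Faulkner and Yoshii [AFY, Remark 5.20]; see also Allison and Faulkner [AF, Proposition 11.4]. The signs of the monomials define a quadratic form on $\Lambda/2\Lambda$. One applies Dickson's classification [D] and lifts the resulting change of basis to $\Lambda$.

Most of the work in that argument lies in Dickson's theorem. Ovsienko [O, Appendix 1] gives a short proof of it, and [P, Appendix C] is a recent treatment that includes degenerate forms. With the proof in [O] written out, the existence argument has five stages:

1. Put the commutation form into symplectic normal form.
2. Reduce each plane to one of two types.
3. Cancel anisotropic planes in pairs by a substitution in four variables.
4. Normalize the form on the radical and, if it is nonzero there, use it to remove any remaining anisotropic plane.
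5. Lift from $\mathrm{GL}_n(\mathbb F_2)$ to $\mathrm{GL}_n(\mathbb Z)$.

**The contribution of this note is a proof that merges stages 1 and 2 into one induction and needs none of stages 3–5.** The point is that a symmetric pivot can be found as a product of at most three of the current generators, unless those generators are already in normal form. Taking this pivot first leaves nothing to cancel afterwards. Every step is invertible over $\mathbb Z$, so nothing needs lifting. The classification of the algebras becomes a consequence instead of a prerequisite. No classification theorem and no lemma of [Y] is used.

The underlying ideas are classical, and I claim no new result about quadratic forms. Splitting off hyperbolic planes until an anisotropic part remains is the method of Dickson and Witt [D, W]. Clearing generators against an anticommuting pair is the symplectic Gram–Schmidt step, used for quasi-Clifford algebras by Gastineau-Hills [G]. The sum $g$ below is the counting form of the Arf invariant and is equivalent to the index used by Yoshii. The substitution in §3.4 is familiar from Clifford periodicity [ABS] and also appears in [Y, Example 1.7].

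## 3. Proof of the theorem

### 3.1. Frames

Fix $(A,\tau)=(F_\varepsilon,\tau)$. A *frame* is a list of monomials $x_1,\dots,x_n$ whose degrees form a basis of $\Lambda$. A *move* multiplies one member by a product of other members. Moves take frames to frames.

The products $x_1^{a_1}\cdots x_n^{a_n}$, $a_i\in\mathbb Z$, form a basis of $A$, since there is exactly one in each degree. Hence, if $x_jx_i=\eta_{ij}x_ix_j$, the map $t_i\mapsto x_i$ is an isomorphism $F_\eta\to A$. It respects gradings and involutions when $t_i$ is given the degree and sign of $x_i$.

A *block* is a subset of a frame that commutes with the rest of the frame. We use three kinds:

- $C$: one symmetric element;
- $H$: two anticommuting symmetric elements;
- $K_k$: $k$ pairwise anticommuting skew elements, where $k\in\{0,1,2\}$.

A frame is *normal* if it is a disjoint union of $H$-blocks, one $K_k$-block, and $C$-blocks. Listed in this order, its members have exactly the relations and signs of the generators of $N(l,k)$, where $l$ is the number of two-element blocks.

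### 3.2. Existence

Part (a) follows from the next lemma, applied to $t_1,\dots,t_n$.

**Lemma.** *Every frame can be made normal by moves.*

*Proof.* We use induction on $n$. The empty frame is normal.

*Find a symmetric member.* Suppose all members are skew. If two of them, $x$ and $y$, commute, replace $x$ by $xy$, for which
$$\tau(xy)=yx=xy.$$
Otherwise the members anticommute pairwise. If $n\le2$, the frame is a $K_n$-block and we are done. If $n\ge3$, take three members $x,y,z$ and replace $x$ by $xyz$, for which
$$\tau(xyz)=-zyx=xyz.$$
So we may assume that some member $x$ is symmetric.

*Split it off.* If $x$ commutes with every member, then $\{x\}$ is a $C$-block. Otherwise choose a member $y$ that anticommutes with $x$. If $y$ is skew, replace it by $xy$, which still anticommutes with $x$ and satisfies
$$\tau(xy)=-yx=xy.$$
Now multiply each other member by $x$ if it anticommutes with $y$, and by $y$ if it anticommutes with $x$. It then commutes with both, so $\{x,y\}$ is an $H$-block.

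In either case, the remaining members are a frame of a smaller $\tau$-stable torus that commutes with the block. Apply the induction hypothesis to them. ∎

### 3.3. Uniqueness

Define signs $s(\alpha)$ and $c(\alpha,\beta)$ by
$$\tau(t^\alpha)=s(\alpha)t^\alpha,\qquad t^\beta t^\alpha=c(\alpha,\beta)\,t^\alpha t^\beta .$$
Squares of monomials are central and symmetric, so these signs depend only on classes in $V=\Lambda/2\Lambda$. Put
$$r=\#\{\alpha\in V: t^\alpha\text{ is central}\},\qquad g=\sum_{\alpha\in V}s(\alpha).$$

These numbers are isomorphism invariants. To see this, order $\Lambda$ lexicographically. The highest term of a product is the product of the highest terms, and likewise for the lowest terms. So the units of $A$ are exactly the monomials. An algebra isomorphism therefore induces an isomorphism of the groups $A^\times/F^\times=\Lambda$, and it preserves $r$. If it respects the involutions, it also preserves $g$.

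We compute $r$ and $g$ in a normal frame. The products of the $2^n$ subsets of the frame represent each class of $V$ once. Such a product has one factor from each block. Since different blocks commute, the product is central exactly when each factor is central, and its sign is the product of their signs. Thus $r$ and $g$ are the products of the following contributions.

| Block | Products | Signs | Factor of $r$ | Factor of $g$ |
|---|---|---|---|---|
| $C$ | $1,\ x$ | $+,+$ | $2$ | $2$ |
| $H$ | $1,\ x,\ y,\ xy$ | $+,+,+,-$ | $1$ | $2$ |
| $K_1$ | $1,\ u$ | $+,-$ | $2$ | $0$ |
| $K_2$ | $1,\ u,\ v,\ uv$ | $+,-,-,-$ | $1$ | $-2$ |

The model $N(l,k)$ has $n-l$ nonempty blocks, of which $n-2l$ have one element. Therefore
$$r=2^{\,n-2l},\qquad g=(1-k)\,2^{\,n-l}.\tag{1}$$
So $r$ determines $l$, and the sign of $g$ determines $k$. This proves (b).

### 3.4. Main involutions

Since isomorphisms preserve frames, $(A,\tau)$ is isomorphic to some $(F_\eta,*)$ exactly when it has a frame of symmetric elements. For $k=0$ there is nothing to prove. Let $k\in\{1,2\}$. The standard frame of $N(l,k)$ has $l-k+1$ blocks of type $H$. Denote its skew members by $u_1,\dots,u_k$.

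If $l<k$, there is no $H$-block. By the table, a monomial is then symmetric exactly when every $u_i$ has even exponent. The symmetric degrees lie in a proper subgroup of $\Lambda$, so there is no symmetric frame.

If $l\ge k$, take an $H$-block $\{x,y\}$ and replace each $u_i$ by $v_i=xyu_i$. Then
$$\tau(v_i)=-u_iyx=v_i,$$
and $x,y,v_1,\dots,v_k$ anticommute pairwise. They form a symmetric block with matrix $m_{k+2}$. The other members are symmetric and have matrix $h_{l-k,\,n-k-2}$. By §3.1 this proves (c).

Finally, the only models with $l<k$ are $N(0,1)$ and $N(1,2)$. This completes the proof of the theorem. ∎

## 4. The algebras and the semilattices

The other two classifications in [Y], Theorems 1.10 and 4.6, follow from the same computation.

**Corollary 1.** *Every $F_\varepsilon$ is isomorphic to $F_{h_{l,n}}$ for a unique $l$. For a suitable basis $\sigma_1,\dots,\sigma_n$ of $\Lambda$, the grading group of its centre is*
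$$2\mathbb Z\sigma_1+\dots+2\mathbb Z\sigma_{2l}+\mathbb Z\sigma_{2l+1}+\dots+\mathbb Z\sigma_n .$$

*Proof.* Apply (a) to $(F_\varepsilon,*)$ and forget the involution. By (1), the algebra invariant $r$ determines $l$. Take the $\sigma_i$ to be the degrees of a normal frame. A monomial is central exactly when the members of the two-element blocks have even exponents. ∎

The *semilattice* of $(F_\varepsilon,\tau)$ is
$$S(\varepsilon,\tau)=\{\alpha\in\Lambda:s(\alpha)=1\}.$$
Two such sets $S,S'$ are *similar* if $\varphi(S+\sigma)=S'$ for some $\varphi\in\operatorname{Aut}\Lambda$ and $\sigma\in S$. They are *isomorphic* if one can take $\sigma=0$. The *index* of $S$ is the number of cosets of $2\Lambda$ that it contains.

**Corollary 2.** *For two quantum tori of rank $n$ with graded involution, the following are equivalent:*

1. *they are isomorphic as algebras with involution;*
2. *their semilattices are isomorphic;*
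3. *their semilattices are similar.*

*The semilattices of the $N(l,k)$ with $l\ge k$ represent each class of the sets $S(\varepsilon,*)$ exactly once. The semilattice of $N(l,k)$ has index $2^{n-1}+(1-k)2^{n-l-1}$.*

*Proof.* The implication $1\Rightarrow2$ follows from §3.3, and $2\Rightarrow3$ is trivial.

For $3\Rightarrow1$, apply $\tau$ to $t^\alpha t^\beta$ to obtain
$$c(\alpha,\beta)=s(\alpha)s(\beta)s(\alpha+\beta).\tag{2}$$
Suppose $\varphi(S+\sigma)=S'$ with $\sigma\in S$, and use primes for the second torus. Then
$$s'(\varphi\alpha)=s(\alpha+\sigma)=s(\alpha)c(\alpha,\sigma).$$
Summing the first equality over $V$ gives $g'=g$. The factor $c(\alpha,\sigma)$ is multiplicative in $\alpha$, so it cancels in (2). Hence $c'(\varphi\alpha,\varphi\beta)=c(\alpha,\beta)$, and $r'=r$. By (a) and (1), the two tori have the same model.

The statement about representatives follows from (b) and (c). The index is $(2^n+g)/2$. ∎

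**The number of classes.** For $k=0,1,2$ there are respectively $\lfloor n/2\rfloor+1$, $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ allowed values of $l$. So there are $\lfloor 3n/2\rfloor+1$ tori with graded involution of rank $n$, up to isomorphism. Removing $N(0,1)$ and $N(1,2)$ leaves
$$\lfloor 3n/2\rfloor-1$$
similarity classes of sets $S(\varepsilon,*)$ for $n\ge2$. For $n=1$ there is one.

This corrects the count printed in Theorem 4.6 of the arXiv version of [Y] in two cases. For even $n\ge4$, that count includes $\tau_1$ with $2l=n$, where $\tau_1$ is not defined. For $n=3$ it gives two classes, but $h_{0,3}$, $h_{1,3}$ and $m_3$ give three, of indices $8$, $6$ and $4$.
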